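\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pub}{\mathsf{pub}}
\newcommand{\pri}{\mathsf{pri}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bf}{\mathcal{B}_{\mathsf{fav}}}
\newcommand{\Bs}{\mathcal{B}_{\mathsf{safe}}}
\setlist[enumerate]{label=(\alph*),itemsep=2pt}

\title{\Large Conflicting Allies Beyond Linear Payoffs:\\ Public Communication in Collective Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal chooses a test, privately observes its result, and uses cheap talk to seek a committee's approval. Du, Li, and Xu (2026) show that public messaging weakly dominates private messaging. With linear payoffs in one dimension, distinct thresholds, and a quota rule, they show that the dominance can be strict exactly when two agents are \emph{conflicting allies}. We extend this notion to arbitrary bounded payoffs and general monotone voting rules, and prove that it characterizes the possibility of strict dominance at a given test. When the test is optimized, we identify exactly the vector spaces of payoffs on which the criterion survives. They include affine payoffs in every dimension, where we also compute the largest possible gain. For unrestricted payoffs, no criterion based on a proper subcommittee exists, and we give a convexity criterion in its place. Finally, public messaging also dominates an announcement followed by bilateral conversations, but it can lose if the order is reversed or if a subgroup can be addressed.

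\vspace{6pt}
\noindent\textbf{Keywords:} cheap talk, voting, public and private communication, test design.

\vspace{3pt}
\noindent\textbf{JEL Codes:} D71, D82, D83.
\end{abstract}

\newpage

\section{Introduction}

The chair of a committee often commissions a study whose findings only she sees. If she then brings a project to a vote, she can address the members together or one at a time. In neither case can they verify what she says.

\citet{dlx}, henceforth DLX, obtain two theorems about this choice. Their Theorem~1 says that a public message can reproduce every outcome of private messages. Their Theorem~2 says that the public message does strictly better, for some prior and proposal cost, exactly when two members are the chair's conflicting allies. The second theorem assumes a one-dimensional state, linear payoffs, distinct acceptance thresholds, and a quota rule. DLX remark that linearity is not essential to their insights. This matters for applications, since projects have several attributes, members differ in their attitudes to risk, and votes are often weighted.

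This paper determines how far the two theorems extend. We keep the game of DLX, but allow a general state space, arbitrary bounded payoffs, and any monotone voting rule in which every member can be pivotal.

Section~\ref{sec:weak} concerns weak dominance. Theorem~\ref{thm:weak} shows that one public message reproduces every outcome of an announcement followed by finitely many rounds of two-way private conversation. With three or more members, public messaging can be strictly beaten if private messages from the members precede the announcement, or if the chair can address any audience of intermediate size.

Section~\ref{sec:strict} contains the main results, which concern strict dominance. Call two members conflicting allies if, among the beliefs at which the chair favors the project, there is one at which only the first of the two approves, one at which only the second approves, and one at which neither does. Theorem~\ref{thm:allies} shows that such a pair exists if and only if public messaging is strictly better for some prior, cost, and test. No further assumption on payoffs is needed.

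We then let the chair optimize the test in each regime. Theorem~\ref{thm:size} extends the characterization of DLX to affine payoffs in every dimension, with general voting rules and ties allowed, and it gives the exact size of the largest gain. It also covers a broad nonlinear class. One might expect the characterization to hold for all payoffs, but this is false. Proposition~\ref{prop:domain} identifies exactly the payoff spaces on which it holds, and Proposition~\ref{prop:local} shows that no other definition of conflicting allies can repair it. Theorem~\ref{thm:general} supplies the replacement. For arbitrary payoffs, it gives a necessary and sufficient condition for a gain under some quota and noise level, and another for a gain that survives as the noise vanishes.

\subsection{Related Literature}

First, the model and the questions come from DLX. Lemma~\ref{lem:eq} restates their equilibrium restrictions in our setting. \citet{lx} analyze a single agent, including the constraint that the principal must be willing to forgo the project after a null signal. \citet{ls} and \citet{kl} also study overt learning before cheap talk.

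Second, we use ideas from cheap talk with state-independent preferences. \citet{ch} and \citet{lr} link the value of talk to failures of quasiconcavity, and the construction in Lemma~\ref{lem:secure}(b) is the securability argument of \citet{lr}. Persuading different winning coalitions with different messages is central to \citet{sch} and \citet{ac}. Our principal has state-dependent payoffs and can withhold the project, and this option is what breaks the pairwise criterion for general payoffs. \citet{dx} and \citet{ccg} prove hardness results for optimal public persuasion with commitment. Our hardness result concerns whether public cheap talk helps at any prior.

Third, \citet{fg} and \citet{gp} compare regimes for separate audiences, and the latter find that combining public and private messages can help. Private messages are also valuable in \citet{sal}, where the sender needs only part of her audience, and in \citet{chan}, where she can commit. \citet{btxz} study subgroup channels under commitment. For one receiver, \citet[Supplement, Proposition~4]{lr} show that the long conversations of \citet{ah} do not raise the payoff of a sender with state-independent preferences. Theorem~\ref{thm:weak}(a) is a result of this kind for outcomes with several strategic voters. The use of private inputs to encode a public announcement, in Theorem~\ref{thm:weak}(b), is in the spirit of \citet{leso}.

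\section{Model}

\subsection{Setup}

There is a principal (``she'') and a set $[n]$ of $n\ge2$ agents (``he''). The state $\theta$ lies in a standard Borel space $\Theta$ with a reference probability measure $\lambda$. We use the word \emph{belief} for a probability measure that has a density with respect to $\lambda$. The prior $F$ is a belief. DLX corresponds to the uniform $\lambda$ on $[-1,1]$; finite state spaces are also covered.

Launching the project pays $u(\theta)$ to the principal and $v_i(\theta)$ to agent $i$, while the status quo pays zero. These functions are bounded and measurable. Each of the sets $\{u>0\}$, $\{v_i>0\}$, and $\{v_i<0\}$ has positive $\lambda$-measure. The timing is as follows.
\begin{itemize}
\item \textbf{Learning.} The principal chooses a test $t$, which everyone observes. She alone sees its signal $s$. Write $u_s:=\E[u(\theta)\mid s]$.
\item \textbf{Proposing.} She either ends the game or proposes the project at cost $c>0$.
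\item \textbf{Messaging.} Under \emph{public messaging} she sends one message that all agents hear. Under \emph{private messaging} she sends each agent a separate message. Message spaces are rich enough to carry any report used below.
\item \textbf{Voting.} The agents vote simultaneously. Independently with probability $\epsilon\in(0,1)$, each vote is replaced by a fair coin toss. The project is launched if the set of yes votes is winning.
\end{itemize}
Supersets of winning sets are winning, and every agent is pivotal for some votes of the others. The \emph{quota rule} $k\in[n]$ declares winning the sets of size at least $k$.

\subsection{Strategies and Solution Concept}

Players may randomize. We use weak perfect Bayesian equilibrium, as in DLX, and statements about signals and messages hold almost surely. An \emph{outcome} specifies, for each state, the probability of a proposal and the probability of launch given a proposal. An equilibrium is \emph{babbling} if votes do not depend on messages. For $r\in\{\pub,\pri\}$, let $U_r(t)$ be the supremum of the principal's equilibrium payoffs under the test $t$. Define
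\[
U_r:=\sup_t U_r(t),\qquad \Delta:=\sup_{F,\,c}\,(U_\pub-U_\pri).
\]
Thus $\Delta>0$ means that public messaging is strictly better, with optimal tests, for some prior and cost.

Let $\Phi(\tau)$ be the launch probability when each agent $i$ independently intends to accept with probability $\tau_i$. In each coordinate, $\Phi$ is affine and strictly increasing, because the noise makes every agent pivotal with positive probability. Put $p_S:=\Phi(\mathbf 1_S)\in(0,1)$ for $S\subseteq[n]$. Under a quota rule we write $p_m$ when $|S|=m$.

For a finite nonnegative measure $G$ and a function $h$, write $h(G):=\int h\,dG$. Let
\[
w_p:=p\,u-c,\qquad A(G):=\{i: v_i(G)\ge0\},\qquad P(G):=p_{A(G)}.
\]
A profile $\tau$ is a \emph{best reply to $G$} if $\tau_i=1$ whenever $v_i(G)>0$ and $\tau_i=0$ whenever $v_i(G)<0$. The values of $\Phi$ at these profiles form a closed interval $R(G)$, whose maximum is $P(G)$. Every finite decomposition $F=\sum_jG_j$ describes a test, which returns signal $j$ with probability $dG_j/dF$.

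\section{The Scope of Public Superiority}
\label{sec:weak}

A proposal strategy is \emph{optimal against $p$} if it proposes when $pu_s>c$ and does not propose when $pu_s<c$. Its \emph{proposal measure} is $G(\cdot):=\Pr(\theta\in\cdot\,,\text{ proposal})$.

\begin{lemma}[Equilibrium Restrictions]
\label{lem:eq}
Consider an equilibrium of either regime, with proposal measure $G$. There is $p\in[p_\varnothing,p_{[n]}]$ such that each proposal is launched with probability $p$ and the proposal strategy is optimal against $p$. Hence $w_p(F-G)\le0$, and the principal earns $w_p(G)=\E(pu_s-c)^+$. If $G\ne0$, then:
\begin{enumerate}
\item under private messaging, $p\in R(G)$;
\item under public messaging, $G=\sum_{S:\,p_S\ge p}G_S$ for measures satisfying $S\subseteq A(G_S)$ and $w_p(G_S)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:eq}.
\end{proof}

Part (a) implies that every private outcome is a babbling outcome, which gives Theorem~1 of DLX. We now allow much more communication. In an \emph{announcement with lobbying}, a proposal comes with a public message, followed by a fixed finite sequence of exchanges. In each exchange the principal and one designated agent simultaneously send each other messages from countable sets, unheard by the others. Singleton message sets make an exchange one-sided. The vote follows the last exchange.

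\begin{theorem}[What Public Messaging Dominates]
\label{thm:weak}
\leavevmode
\begin{enumerate}
\item For every test, each equilibrium outcome of an announcement with lobbying is an equilibrium outcome of public messaging under the same test. If the announcement is omitted, it is a babbling outcome.
\item Fix $n\ge3$, a quota rule, and $\epsilon$. For each of the following protocols, there is a one-dimensional linear environment in which some test and equilibrium give the principal more than $U_\pub$:
\begin{enumerate}[label=(\roman*)]
\item one message heard exactly by a given set $E$ with $2\le|E|<n$;
\item a private message to the principal from each of two agents, followed by one public message, all from a sufficiently large finite set.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:weak}.
\end{proof}

In each conversation the principal maximizes the chance of a yes. Given the announcement, this forces the votes to be independent of each other and of the state, so the conversations can be dropped. In part (b), she can side credibly with one of two agents while hiding her choice from a third.

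\section{When Public Communication Is Strictly Better}
\label{sec:strict}

We first compute both values for any prior. We then study conflicting allies at a given test and at optimal tests, and finish with the criterion for unrestricted payoffs.

\subsection{The Values of the Two Regimes}

Merging two public messages may raise the launch probability. The principal may then want to propose after signals at which she used to stop, so the merged strategy need not be an equilibrium. The next lemma shows that equilibrium can be restored at no loss to her.

\begin{lemma}[Excess Support Is Harmless]
\label{lem:raise}
Fix a test and $p\in(0,1)$. Suppose that a proposal strategy is optimal against $p$, and that its proposal measure $G\ne0$ satisfies $P(G)\ge p$. Then the same test has a babbling equilibrium with launch probability at least $p$.
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:secure}.
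\end{proof}

\begin{lemma}[Securing a Payoff]
\label{lem:secure}
Let $p\in(0,1)$ and $G\le F$ satisfy $w_p(F-G)\le0$.
\begin{enumerate}
\item $U_\pri\ge w_q(G)$, where $q=\min\{p,P(G)\}$.
\item If $G=\sum_{j=1}^rG_j$ with $P(G_j)\ge p$ and $w_p(G_j)\ge0$, then $U_\pub(t)\ge w_p(G)$ for the test $t=(G_1,\dots,G_r,F-G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{apx:secure}.
\end{proof}

For $y_S\in\R_+^S$, write $y_S\cdot v:=\sum_{i\in S}y_{S,i}v_i$. Define
\begin{align*}
V_\pri(p)&:=\max_{S:\,p_S\ge p}\ \inf_{y_S}\int(w_p+y_S\cdot v)^+\,dF,\\
V_\pub(p)&:=\inf_{(y_S)_S}\int\max_{S:\,p_S\ge p}(w_p+y_S\cdot v)^+\,dF.
\end{align*}

\begin{proposition}[Optimal Values]
\label{prop:values}
For every prior and cost, and for $r\in\{\pub,\pri\}$,
\[
U_r=\sup\big\{V_r(p): p\in[p_\varnothing,p_{[n]}],\ V_r(p)\ge w_p(F)\big\}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:values}.
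\end{proof}

Private messaging commits the principal to one coalition, whereas public messaging lets the coalition vary with the state. The side condition says that she is willing to stop after the null signal.

\subsection{Conflicting Allies for Arbitrary Payoffs}

A belief $\mu$ is \emph{favorable} if $u(\mu)>0$. It is \emph{safe} if it assigns probability one to $\{u>0\}$. These beliefs form convex sets $\Bf\supseteq\Bs$.

\begin{definition}[Conflicting Allies]
\label{def:allies}
Agents $i$ and $j$ are \emph{conflicting allies} if $(v_i(\mu),v_j(\mu))$ takes each of the strict sign patterns
\[
(+,-),\qquad(-,+),\qquad(-,-)
\]
at some favorable belief $\mu$. Three such beliefs are called \emph{witnesses}.
\end{definition}

In DLX, $u(\theta)=\theta$ and $v_i(\theta)=\pm(\theta-\delta_i)$ on $[-1,1]$. There the three patterns occur exactly when, up to relabeling, $v_i$ decreases, $v_j$ increases, and $0<\delta_i<\delta_j<1$. This is their definition.

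\begin{theorem}[Strict Dominance at a Given Test]
\label{thm:allies}
For arbitrary payoffs, any voting rule, and any $\epsilon$, the following are equivalent.
\begin{enumerate}
\item $U_\pub(t)>U_\pri(t)$ for some prior, cost, and test $t$.
\item $P$ is not quasiconcave on $\Bf$.
\item Some two agents are conflicting allies.
\end{enumerate}
When these hold, the prior in (a) can be any $F$ with positive density and $u(F)\le0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:allies}.
\end{proof}

Pairs suffice because quasiconcavity is tested on segments. Along a segment of beliefs each agent changes his mind at most once. Support can therefore fall and later rise only if one agent leaves before another arrives.

\subsection{Optimal Tests and the Size of the Gain}

For a convex set $\B\subseteq\Bf$, define
\[
\Gamma(\B):=\sup\Big\{u(\mu)\big[\min_jP(\mu_j)-P(\mu)\big]:\ \mu_1,\dots,\mu_r\in\B,\ \mu\in\operatorname{conv}\{\mu_1,\dots,\mu_r\}\Big\}.
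\]
This is the depth of the deepest gap in support, weighted by the principal's stake. It is nonnegative, and it vanishes exactly when $P$ is quasiconcave on $\B$. Call the environment \emph{affine} if $\Theta\subset\R^d$ is compact and convex with nonempty interior, $\lambda$ is uniform, and all payoffs are affine.

\begin{theorem}[Strict Dominance with Optimal Tests]
\label{thm:size}
For arbitrary payoffs, any voting rule, and any $\epsilon$,
\[
\Gamma(\Bs)\le\Delta\le\Gamma(\Bf).
\]
In particular, conflicting allies are necessary for $\Delta>0$, and conflicting allies with safe witnesses are sufficient. Moreover:
\begin{enumerate}
\item In an affine environment both inequalities are equalities, and $\Delta>0$ if and only if some two agents are conflicting allies.
\item Suppose that no agent gains in a state where the principal does not, so that every $v_i\le0$ on $\{u\le0\}$. Then $\Delta=\Gamma(\Bs)$, and $\Delta>0$ if and only if some two agents are conflicting allies with safe witnesses.
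\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:size}.
\end{proof}

Part (a) contains Theorem~2 of DLX and adds to it even in their environment. Writing $P$ as a function of the posterior mean, it gives
\[
\Delta=\sup_{0<x<\theta<y<1}\theta\,\big[\min\{P(x),P(y)\}-P(\theta)\big].
\]
For the preferences and rule in their Example~2, this equals $0.6(1-\epsilon)(1-\epsilon/2)$. The uniform prior used there gives a gain of about $0.01$.

\subsection{The Limits of the Pairwise Criterion}

A conflict may appear only at beliefs that put weight on states the principal dislikes. An optimal test may then avoid the conflict. The next definition isolates this possibility.

\begin{definition}[Sweetener]
A bounded measurable function $h$ is a \emph{sweetener} if $h\le0$ almost everywhere on $\{u>0\}$, but $h(\mu)>0$ at some favorable belief $\mu$.
\end{definition}

\begin{proposition}[Exact Domain of the Criterion]
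\label{prop:domain}
Fix $u$, $n$, the voting rule, and $\epsilon$. Let $\mathcal V$ be a vector space of bounded measurable functions that contains the constants. The following are equivalent.
\begin{enumerate}
\item For every committee with payoffs $v_1,\dots,v_n\in\mathcal V$, we have $\Delta>0$ if and only if some two agents are conflicting allies.
\item $\mathcal V$ contains no sweetener.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:domain}.
\end{proof}

The role of linearity is thus to exclude sweeteners. When they are present, changing Definition~\ref{def:allies} does not help.

\begin{proposition}[No Subcommittee Criterion]
\label{prop:local}
\leavevmode
\begin{enumerate}
\item For every $n\ge2$, quota rule, and $\epsilon$, there is a finite environment with $\Delta>0$ and a payoff function $v^*$ such that replacing any one $v_i$ by $v^*$ gives $\Delta=0$.
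\item Under simple majority and any fixed rational $\epsilon$, deciding whether $\Delta>0$ in a finite environment with rational payoffs is NP-hard.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{apx:local}.
\end{proof}

In part (a), every proper subcommittee also belongs to a committee of the same size with no gain. Hence no condition of the form ``some group of fewer than $n$ agents has a given property'' characterizes $\Delta>0$, even if the property may depend on $u$, $n$, $k$, and $\epsilon$.

\subsection{The Criterion for Unrestricted Payoffs}

The general criterion must account for the principal's ability to discard part of the prior. For $m\in[n]$ and $b>0$, let
\[
\Lambda_{m,b}:=\big\{\text{beliefs }\mu:\ |A(G)|\ge m\text{ and }(u-b)(\mu-G)\le0\text{ for some }0\le G\le\mu\big\}.
\]
At these beliefs she can obtain $m$ votes after discarding a part whose average value to her is at most $b$. Discarding everything is allowed, since $A(0)=[n]$. The sets depend only on payoffs.

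\begin{theorem}[Strict Dominance for Unrestricted Payoffs]
\label{thm:general}
For arbitrary payoffs, the following are equivalent.
\begin{enumerate}
\item $\Delta>0$ for some quota rule and some $\epsilon$.
\item $\Delta>0$ under unanimity for all sufficiently small $\epsilon$.
\item $\Lambda_{m,b}$ is non-convex for some $m\in[n]$ and $b>0$.
\end{enumerate}
Moreover, fix a quota $k$. If $\Lambda_{k,b}$ is convex for every $b>0$, then $\Delta\le n\epsilon\|u\|_\infty/2$. Otherwise, some fixed prior and cost satisfy $\liminf_{\epsilon\to0}(U_\pub-U_\pri)>0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:general}.
\end{proof}

The last part is the counterpart, for arbitrary payoffs, of Proposition~4 of DLX. Some reference to $\epsilon$ is unavoidable in the theorem: Appendix~\ref{apx:local} exhibits payoffs that have a gain at one noise level and none at another.

\subsection{A Numerical Example}

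In DLX, conflicting allies rank the states in opposite orders. With nonlinear payoffs, they may share the principal's ranking and agree with each other in every state.

\begin{example}
Let $\Theta=\{0.1,0.3,0.6,0.9\}$, $n=2$, $k=1$, and
\[
u(\theta)=\theta,\qquad v_1(\theta)=\theta-\tfrac12,\qquad v_2(\theta)=(\theta-\tfrac12)^3.
\]
The belief $\alpha$ puts weights $\frac15,\frac45$ on $0.1,0.6$, and $\beta$ puts weights $\frac89,\frac19$ on $0.3,0.9$. Let $F=(\alpha+\beta)/2$ and $c<p_0/10$.
\end{example}

Here $v_1(\alpha)=0>v_2(\alpha)$ and $v_2(\beta)=0>v_1(\beta)$, so both agents reject at $F$. The principal proposes after every signal of every test. Revealing publicly whether the state was drawn from $\alpha$ or $\beta$ secures one vote. Therefore
\[
U_\pri=\tfrac{13}{30}\,p_0-c,\qquad U_\pub\ge\tfrac{13}{30}\,p_1-c.
\]
As $\epsilon\to0$, we have $p_0\to0$ and $p_1\to1$. A difference in risk attitudes alone makes public messaging worth the whole value of the project.

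\section{Summary}

Conflicting allies characterize the possibility of strict dominance at a given test for arbitrary payoffs. With optimal tests, they characterize it exactly on payoff spaces without sweeteners, and in affine environments the largest gain has an explicit formula. For unrestricted payoffs no subcommittee criterion exists, and the convexity of the sets $\Lambda_{m,b}$ takes its place. That criterion quantifies over the noise level or sends it to zero. For unrestricted payoffs at one fixed rule and noise level, our exact answer is the variational formula of Proposition~\ref{prop:values}; we do not have a geometric condition for that case.

Weak dominance extends to bilateral lobbying after an announcement. It does not extend to subgroup meetings, or to private messages from agents that precede the announcement.

\begin{thebibliography}{99}
\small
\bibitem[Alonso and C\^amara(2016)]{ac} Alonso, R. and C\^amara, O. (2016). Persuading voters. \emph{American Economic Review}, 106(11):3590--3605.
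\bibitem[Aumann and Hart(2003)]{ah} Aumann, R.~J. and Hart, S. (2003). Long cheap talk. \emph{Econometrica}, 71(6):1619--1660.
\bibitem[Babichenko et al.(2021)]{btxz} Babichenko, Y., Talgam-Cohen, I., Xu, H., and Zabarnyi, K. (2021). Multi-channel Bayesian persuasion. arXiv:2111.09789.
\bibitem[Castiglioni et al.(2019)]{ccg} Castiglioni, M., Celli, A., and Gatti, N. (2019). Persuading voters: It's easy to whisper, it's hard to speak loud. arXiv:1908.10620.
\bibitem[Chakraborty and Harbaugh(2010)]{ch} Chakraborty, A. and Harbaugh, R. (2010). Persuasion by cheap talk. \emph{American Economic Review}, 100(5):2361--2382.
\bibitem[Chan et al.(2019)]{chan} Chan, J., Gupta, S., Li, F., and Wang, Y. (2019). Pivotal persuasion. \emph{Journal of Economic Theory}, 180:178--202.
\bibitem[Du et al.(2026)]{dlx} Du, Z., Li, Y., and Xu, B. (2026). Going public: Communication in collective decisions. arXiv:2605.03621.
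\bibitem[Dughmi and Xu(2016)]{dx} Dughmi, S. and Xu, H. (2016). Algorithmic persuasion with no externalities. arXiv:1609.06825.
\bibitem[Farrell and Gibbons(1989)]{fg} Farrell, J. and Gibbons, R. (1989). Cheap talk with two audiences. \emph{American Economic Review}, 79(5):1214--1223.
\bibitem[Goltsman and Pavlov(2011)]{gp} Goltsman, M. and Pavlov, G. (2011). How to talk to multiple audiences. \emph{Games and Economic Behavior}, 72(1):100--122.
\bibitem[Karp(1972)]{karp} Karp, R.~M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum.
\bibitem[Kreutzkamp and Lou(2025)]{kl} Kreutzkamp, S. and Lou, Y. (2025). Persuasion without ex-post commitment. \emph{Journal of Economic Theory}, 228:106058.
\bibitem[Lehrer and Sorin(1997)]{leso} Lehrer, E. and Sorin, S. (1997). One-shot public mediated talk. \emph{Games and Economic Behavior}, 20(2):131--148.
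\bibitem[Li and Xu(2026)]{lx} Li, Y. and Xu, B. (2026). Learning and communication towards unanimous consent. arXiv:2405.18521.
\bibitem[Lipnowski and Ravid(2020)]{lr} Lipnowski, E. and Ravid, D. (2020). Cheap talk with transparent motives. \emph{Econometrica}, 88(4):1631--1660.
\bibitem[Lyu and Suen(2024)]{ls} Lyu, Q. and Suen, W. (2024). Information design in cheap talk. arXiv:2207.04929.
\bibitem[Salcedo(2019)]{sal} Salcedo, B. (2019). Persuading part of an audience. arXiv:1903.00129.
\bibitem[Schnakenberg(2015)]{sch} Schnakenberg, K.~E. (2015). Expert advice to a voting body. \emph{Journal of Economic Theory}, 160:102--113.
\bibitem[Sion(1958)]{sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1):171--176.
\end{thebibliography}

\appendix
\section{Proofs}

We construct equilibria as follows. Suppose that the proposal strategy is optimal against $p$, and that after each public message sent on path the agents play a best reply with launch probability $p$. Assign to every other message the beliefs and votes of one fixed on-path message. The result is a public equilibrium. If only one message is used, it is a babbling equilibrium of both regimes.

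\subsection{Proof of Lemma~\ref{lem:eq}}
\label{apx:eq}

Let $p$ be the supremum of the launch probability over feasible message profiles. A principal who proposes has $u_s>0$, because $c>0$. Her messages must therefore attain $p$. Optimality of her proposal decision gives the assertions preceding (a).

(a) Since $\Phi$ is continuous and strictly increasing, each message sent to agent $i$ induces $\tau_i^*:=\sup_{m_i}\tau_i(m_i)$. His pivot probability is then a positive constant. Conditional on his message and the proposal, the expectation of $v_i$ is thus nonnegative if $\tau_i^*>0$, and nonpositive if $\tau_i^*<1$. Averaging over messages shows that $\tau^*$ is a best reply to $G$.

(b) For a public message $m$, put $S(m):=\{i:\tau_i(m)>0\}$. On path, $p=\Phi(\tau(m))\le p_{S(m)}$. Given $m$, pivot probabilities are positive and independent of the state, so each $i\in S(m)$ has a nonnegative conditional expectation of $v_i$. Let $G_S$ be the part of $G$ on which $S(m)=S$. Then $S\subseteq A(G_S)$. Finally, $w_p(G_S)\ge0$, because $pu_s\ge c$ at every proposal and the principal's choices depend on the state only through $s$. \qed

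\subsection{Proof of Theorem~\ref{thm:weak}}
\label{apx:weak}

\noindent\underline{\emph{Part (a).}}
Fix an equilibrium. If no proposal occurs, then $p_\varnothing u_s\le c$. The same outcome arises in a babbling equilibrium in which all agents reject, supported by pessimistic off-path beliefs. Otherwise, condition on a proposal throughout.

Agent $i$'s history $h$ consists of the announcement $m_0$ and his own exchanges. Let $\sigma_i(\cdot\mid h)$ be the distribution of his next message. After his last exchange, let $q_i(h)$ be his intended acceptance probability. At earlier histories, define recursively
\[
q_i(h):=\sup_a\sum_b\sigma_i(b\mid h)\,q_i(h,a,b),
\]
where $a$ is the principal's message and $b$ is his. These functions are measurable because the message sets are countable. Let $Q^l$ be the vector of the $q_i$ after $l$ of the $L$ exchanges. Note that $Q^0$ depends only on $m_0$.

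Each exchange changes only one coordinate of $Q$. Condition on $\theta$, $s$, and all earlier messages. Whatever the principal does, the expected change in that coordinate is nonpositive, and she can bring it arbitrarily close to zero. Since $\Phi$ is affine in that coordinate with slope in $(0,1]$, the process $\Phi(Q^l)$ is a supermartingale, and the supremum of the launch probabilities she can obtain after $m_0$ is $\Phi(Q^0(m_0))$.

Put $p:=\sup_{m_0}\Phi(Q^0(m_0))$. As in Lemma~\ref{lem:eq}, the proposal strategy is optimal against $p$, and a principal who proposes attains $p$. Hence, in equilibrium, $\Phi(Q^0)=p$ and every expected change above is zero. It follows that $f(Q^l)$ is a martingale for every $f$ that is affine in each coordinate. In particular,
\begin{equation}
\label{eq:mart}
\E[f(Q^L)\mid\theta,m_0]=f(Q^0).
\end{equation}

Agent $i$ can talk as prescribed and then vote $z\in\{0,1\}$ whenever $m_0$ lies in a measurable set $D$. By \eqref{eq:mart}, his gain is
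\[
\E\big[\mathbf 1_D(m_0)\,v_i(\theta)\big(\Phi(z,Q^L_{-i})-\Phi(Q^L)\big)\big]
=\E\big[\mathbf 1_D(m_0)\,v_i(\theta)\,(z-Q_i^0)\,\partial_i\Phi(Q^0)\big].
\]
This is nonpositive for all $D$ and $z$, so $Q^0$ is a best reply to the posterior given $m_0$. Keep the proposals and announcements, delete the exchanges, and let the agents vote according to $Q^0$. This is a public equilibrium, and \eqref{eq:mart} with $f=\Phi$ shows that its outcome is unchanged. If $m_0$ is constant, it is babbling.

\medskip
\noindent\underline{\emph{Part (b).}}
On $[-1,1]$, take $u=\theta$ and
\[
v_1=0.3-\theta,\quad v_2=\theta-0.7,\quad v_3=\theta-0.4,\quad v_i=\theta+1/i\quad(i\ge4).
\]
Let $F$ be the equal mixture of the uniform distributions on $[0.1,0.3]$ (``low'') and $[0.7,0.9]$ (``high''). Let $c<p_0/10$, so that the principal always proposes. In a public equilibrium, some nonzero $G_S$ from Lemma~\ref{lem:eq} has conditional mean at most $1/2$. That $S$ omits agent 2. It also omits agent 1 or agent 3, since $v_1+v_3<0$. Thus $U_\pub\le p_{n-2}/2-c$. For each protocol, we use the test that reveals low or high and obtain a launch probability of at least $p_{n-1}$ in every state.

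For (i), label the agents so that $1,2\in E$ and $3\notin E$. The principal reports the signal to $E$. Agent 1 accepts only after low, agent 2 only after high, and the others always accept. Both reports yield $p_{n-1}$; any other report is read as low. Agent 3's pivot probability is the same after both signals, and $v_3(F)>0$, so his vote is optimal. The other votes agree with the signs of the voters' expected payoffs given the signal.

For (ii), agents 1 and 2 send independent uniform passwords from $[N]$. The principal announces agent 1's password after low and agent 2's after high. Each of these two agents accepts exactly when he hears his own password. The others always accept.

The principal's announcement maximizes the number of votes. If agent 1 hears a different password, he infers high and prefers to reject. If he hears his own, the odds of low to high are $N:1$. His pivot probability is always at least $(\epsilon/2)^{n-1}$, so accepting is optimal for large $N$. By symmetry, all passwords give him the same payoff. The argument for agent 2 is the same. Agent 3's pivot probability depends only on whether the passwords coincide. That event, the announcement, and $\theta$ are mutually independent, so he prefers to accept. The remaining agents gain in every state in the support of $F$. \qed

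\subsection{Proofs of Lemmas~\ref{lem:raise} and~\ref{lem:secure}}
\label{apx:secure}

We use the following \emph{crossing principle}. Let a number $q_z$ and the vector $v(G_z)$ depend continuously on $z$ in a connected space. Suppose that $q_z\le\max R(G_z)$ at some point and $q_z\ge\min R(G_z)$ at some point. Then $q_z\in R(G_z)$ at some point. Indeed, $\max R$ is upper semicontinuous and $\min R$ is lower semicontinuous. The two inequalities therefore define nonempty closed sets that cover the space, and these sets must meet.

\medskip
\noindent\underline{\emph{Lemma~\ref{lem:raise}.}}
Let $\nu(\cdot):=\Pr(s\in\cdot\,,\text{ no proposal})$. For $z$ between zero and the total mass of $\nu$, enlarge the proposal strategy by the mass $z$ of $\nu$ with the highest values of $u_s$, splitting ties proportionally. The resulting proposal measure $G_z$ is continuous in total variation. The set
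\[
Z:=\big\{(q,z):\ q\in[p,1],\ \nu(qu_s>c)\le z\le\nu(qu_s\ge c)\big\}
\]
is the graph of a monotone function with its jumps filled in, so it is connected. At each $(q,z)\in Z$, the enlarged strategy is optimal against $q$. The set contains $(p,0)$, where $q\le\max R(G_z)$. It also contains a point with $q=1$, where $q\ge\min R(G_z)$. The crossing principle gives $(q,z)\in Z$ with $q\in R(G_z)$, and hence the required equilibrium.

Taking $p=p_\varnothing$ also shows that every test has a babbling equilibrium. The only case not covered is $p_\varnothing u_s\le c$ almost surely, and then never proposing is an equilibrium outcome.

\medskip
\noindent\underline{\emph{Lemma~\ref{lem:secure}(a).}}
Since $U_\pri\ge0$, assume $w_q(G)>0$. From $0<q\le p$ and $w_p(F-G)\le0$ we get $w_q(F-G)\le0$. Under the test $(G,F-G)$, proposing after the first signal only is therefore optimal against $q$. Lemma~\ref{lem:raise} gives an equilibrium with launch probability $q'\ge q$ and payoff $\E(q'u_s-c)^+\ge w_q(G)$.

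\medskip
\noindent\underline{\emph{Lemma~\ref{lem:secure}(b).}}
Drop any zero pieces, and assume $G\ne0$. Proposing exactly after signals $1,\dots,r$ is optimal against $p$. If $P(G)\ge p$, apply Lemma~\ref{lem:raise}. Otherwise, apply the crossing principle to the segment from $G_j$ to $G$. Since $p\notin R(G)$, there is a finite $a_j\ge0$ with $p\in R(G_j+a_jG)$. Put $a:=\sum_ja_j$. After signal $l$, let the principal send message $j$ with probability $(\mathbf 1\{j=l\}+a_j)/(1+a)$. Message $j$ then carries the measure $(G_j+a_jG)/(1+a)$, to which some best reply has launch probability $p$. This equilibrium pays $w_p(G)$. \qed

\subsection{Proof of Proposition~\ref{prop:values}}
\label{apx:values}

Fix $p$. Consider the problem of maximizing $\sum_Sw_p(G_S)$ over measures $(G_S)_{p_S\ge p}$ with $\sum_SG_S\le F$ and $S\subseteq A(G_S)$. The densities $g_S=dG_S/dF$ lie in the weak* compact convex set $\{g\ge0:\sum_Sg_S\le1\}$. The objective and constraints are weak* continuous, so the maximum is attained. The Lagrangian is
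\[
\sum_S\int g_S\,(w_p+y_S\cdot v)\,dF.
\]
By the minimax theorem \citep{sion}, maximum and infimum commute for a function that is affine and continuous in each argument, when the maximum is over a compact convex set and the infimum is over a convex set. Maximizing pointwise in $g$ shows that the value is $V_\pub(p)$. Likewise, the value when only one $G_S$ may be nonzero is $V_\pri(p)$.

By Lemma~\ref{lem:eq}, every equilibrium of regime $r$ has a $p$ with $w_p(F)\le w_p(G)\le V_r(p)$. This proves the upper bound on $U_r$. Conversely, suppose $V_r(p)\ge w_p(F)$, and take a maximizer with sum $G$. Then $w_p(F-G)\le0$. Each piece has $w_p(G_S)\ge0$, since otherwise deleting it would be an improvement. Lemma~\ref{lem:secure} gives $U_r\ge V_r(p)$. \qed

\subsection{Proof of Theorem~\ref{thm:allies}}
\label{apx:allies}

\begin{lemma}
\label{lem:pair}
If a convex set $\B$ of beliefs contains witnesses for some pair, then $P$ is not quasiconcave on $\B$. The converse holds for $\B=\Bf$. It also holds for $\B=\Bs$ if each $v_i$ is positive at some safe belief.
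\end{lemma}

\begin{proof}
Let $i,j$ have witnesses in $\B$. Mixing each of the first two witnesses with the third gives $\alpha,\beta\in\B$ with
\[
v_i(\alpha)=0>v_j(\alpha),\qquad v_j(\beta)=0>v_i(\beta).
\]
By symmetry, assume $P(\alpha)\le P(\beta)$. Let $\mu=(1-z)\alpha+z\beta$ with $z>0$ small. Every agent outside $A(\alpha)$ remains outside $A(\mu)$, and $v_i(\mu)<0$. Thus $A(\mu)\subsetneq A(\alpha)$, and $P(\mu)<\min\{P(\alpha),P(\beta)\}$.

Conversely, suppose that this inequality holds for a mixture $\mu$ of some $\alpha,\beta\in\B$. Choose $i\in A(\alpha)\setminus A(\mu)$ and $j\in A(\beta)\setminus A(\mu)$. Linearity gives $v_i(\beta)<0$ and $v_j(\alpha)<0$, so $i\ne j$. The beliefs $\alpha,\beta,\mu$ are witnesses unless $v_i(\alpha)$ or $v_j(\beta)$ is zero. To make $v_i(\alpha)$ positive, mix $\alpha$ with a small amount of a belief at which $v_i>0$, chosen safe if $\B=\Bs$. This preserves $v_j(\alpha)<0$ and membership in $\B$. Treat $\beta$ in the same way.
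\end{proof}

The lemma gives (b)$\Leftrightarrow$(c).

\medskip
\noindent\underline{\emph{(a) implies (b).}}
Suppose that $P$ is quasiconcave on $\Bf$. Consider a public equilibrium with $G\ne0$. The nonzero pieces in Lemma~\ref{lem:eq}(b), once normalized, are favorable and have $P\ge p$. Hence $P(G)\ge p$. Lemma~\ref{lem:raise} gives a babbling equilibrium of the same test with a weakly higher launch probability, and therefore a weakly higher payoff.

\medskip
\noindent\underline{\emph{(b) implies (a).}}
Take favorable $\alpha,\beta$ and $\mu=(1-z)\alpha+z\beta$ with $P(\mu)<p:=\min\{P(\alpha),P(\beta)\}$. Choose a prior $F$ and $\delta>0$ such that
\begin{equation}
\label{eq:embed}
\delta\mu\le F,\qquad u(F-\delta\mu)\le0.
\end{equation}
For instance, take $F=\mu$ and $\delta=1$. Use the test $t=(\delta(1-z)\alpha,\ \delta z\beta,\ F-\delta\mu)$ and a cost $c<p_\varnothing\min\{u(\alpha),u(\beta)\}$. Every equilibrium has proposal measure $\delta\mu$. By Lemmas~\ref{lem:eq}(a) and~\ref{lem:secure}(b),
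\[
U_\pri(t)\le\delta\big(P(\mu)u(\mu)-c\big)<\delta\big(pu(\mu)-c\big)\le U_\pub(t).
\]

Finally, let $F$ be any prior with positive density and $u(F)\le0$. Beliefs with bounded density relative to $F$ are dense in total variation. The favorable ones therefore form a convex set that contains witnesses. By Lemma~\ref{lem:pair}, we can choose $\alpha$ and $\beta$ in this set. Then \eqref{eq:embed} holds for small $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:size}}
\label{apx:size}

\noindent\underline{\emph{Upper bound.}}
Consider a public equilibrium with $G\ne0$, and let $\mu$ be $G$ normalized. By Lemma~\ref{lem:eq}(b), $\mu$ is a mixture of favorable beliefs with $P\ge p$. The mass of $G$ is at most one, so Lemma~\ref{lem:secure}(a) gives
\begin{equation}
\label{eq:upper}
w_p(G)-U_\pri\le(p-P(\mu))^+\,u(G)\le\Gamma(\Bf).
\end{equation}

\noindent\underline{\emph{Lower bound.}}
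We first show that every safe $\mu$ has the same expected payoffs as a belief under which $u$ is bounded away from zero. Write $x=(u,v_1,\dots,v_n)$. Let $C$ be the set of vectors $x(\nu)$ over beliefs $\nu\ll\mu$ under which the essential infimum of $u$ is positive. This set is convex, and $x(\mu)$ lies in its closure. If $x(\mu)\notin C$, then $x(\mu)$ is a relative boundary point. So there is an affine function $h$ with $h(x(\mu))=0$ that is nonnegative and not identically zero on $C$. Each set $\{h(x)<0,\ u\ge1/N\}$ must be $\mu$-null, since conditioning on it would give a point of $C$ with $h<0$. Thus $h(x)$ is nonnegative with mean zero under $\mu$, so it vanishes $\mu$-almost surely. Then $h=0$ on $C$, a contradiction.

Now take safe $\mu_1,\dots,\mu_r$ and a mixture $\mu$. By the preceding paragraph, we may assume that $u\ge\eta>0$ almost surely under all of them. Set $F=\mu$ and $c<p_\varnothing\eta$. The principal always proposes, whatever the test and equilibrium. Hence $U_\pri\le P(\mu)u(\mu)-c$. Lemma~\ref{lem:secure}(b) gives $U_\pub\ge u(\mu)\min_jP(\mu_j)-c$. This proves $\Delta\ge\Gamma(\Bs)$. The necessary and the sufficient condition now follow from Lemma~\ref{lem:pair}.

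\medskip
\noindent\underline{\emph{Part (a).}}
The mean of a belief lies in the interior of $\Theta$. If the belief is favorable, the uniform distribution on a small ball around its mean is safe and has the same expected payoffs. Thus $\Gamma(\Bs)=\Gamma(\Bf)$, and Lemma~\ref{lem:pair} gives the equivalence.

\medskip
\noindent\underline{\emph{Part (b).}}
In a public equilibrium, restrict every $G_S$ to $\{u>0\}$. This weakly raises each $v_i(G_S)$ and $w_p(G_S)$, and it preserves $w_p(F-G)\le0$. The argument for \eqref{eq:upper} now uses only safe beliefs, so $\Delta\le\Gamma(\Bs)$. Each $v_i$ is positive at some safe belief, because $\{v_i>0\}\subseteq\{u>0\}$. Lemma~\ref{lem:pair} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:domain}}
\label{apx:domain}

\begin{lemma}
\label{lem:nogain}
Let $\bar p:=\max_{\Bf}P$. If $P=\bar p$ on $\Bs$, then $\Delta=0$.
\end{lemma}
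\begin{proof}
By Lemma~\ref{lem:eq}(b), a public equilibrium with proposals has $p\le\bar p$. It therefore pays at most $\int w_{\bar p}^+\,dF$. Private messaging achieves this amount, by Lemma~\ref{lem:secure}(a) applied to the restriction of $F$ to $\{w_{\bar p}>0\}$.
\end{proof}

\noindent\underline{\emph{(b) implies (a).}}
Let $\mu$ be favorable. Suppose that $v(\mu)$ lies outside the closure of the convex set $\{v(\nu):\nu\in\Bs\}$. Separation gives $h=a_0+\sum_ia_iv_i\in\mathcal V$ with $h(\mu)>0$ and $h(\nu)\le0$ for every safe $\nu$. Such an $h$ is a sweetener, contrary to (b). Hence the agents' payoffs at any witnesses can be approximated at safe beliefs. The sign patterns are strict, so any conflicting allies have safe witnesses. Apply Theorem~\ref{thm:size}.

\medskip
\noindent\underline{\emph{(a) implies (b).}}
Suppose that $h\in\mathcal V$ is a sweetener, scaled so that $h(\mu)=3$ at a favorable $\mu$. Let $T$ be whichever of $\{1\}$ and $[n]\setminus\{1\}$ has the weakly larger $p_T$. Set $v_i=1-h$ for $i\in T$, and $v_i=h-2$ otherwise. Each payoff takes both signs with positive measure.

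The segment from a safe belief to $\mu$ is favorable, and on it the expectation of $h$ takes the values $0$, $3/2$, and $3$. So an agent in $T$ and an agent outside $T$ are conflicting allies. At every belief, however, $A$ is $T$, its complement, or empty, and at safe beliefs it is $T$. Lemma~\ref{lem:nogain} gives $\Delta=0$, so (a) fails. \qed

\subsection{Proof of Proposition~\ref{prop:local}}
\label{apx:local}

\noindent\underline{\emph{Construction.}}
Take a graph on $[q]$ that has two disjoint maximum independent sets $I,J$, each of size $a\ge1$. There is one agent for each vertex, and there are $\ell\ge0$ further agents, called loyalists. Thus $n=q+\ell$. The states are $0,1,\dots,q$, and $\lambda$ is uniform. Put $\eta:=\frac1{4n}\min_{m\in[n]}(p_m-p_{m-1})$.

The principal gets $1$ in state $0$ and $-\eta$ elsewhere. Vertex agent $i$ gets $1$ in state $i$, gets $-1$ in state $0$ and in the states adjacent to $i$, and gets $0$ elsewhere. A loyalist's payoff $v^*$ is $1$ in state $0$ and $-2$ elsewhere. We claim that $\Delta>0$ if and only if $a>\ell$.

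If $u(G)>0$, then $G(0)>0$. Vertex $i$ belongs to $A(G)$ exactly when
\[
G(i)\ge G(0)+\sum_{j\text{ adjacent to }i}G(j).
\]
The vertices in $A(G)$ are therefore independent, and if there are any, no loyalist belongs to $A(G)$. Hence $|A(G)|\le\max\{a,\ell\}$. The only safe belief is the point mass at $0$, where exactly the loyalists accept. If $\ell\ge a$, Lemma~\ref{lem:nogain} gives $\Delta=0$.

Suppose $\ell<a$. Let $G_I$ put unit mass on each point of $\{0\}\cup I$, and define $G_J$ likewise. Take $F=G_I+G_J$; we omit the normalization, which scales all payoffs equally. For small $c$, Lemma~\ref{lem:secure}(b) gives
\[
U_\pub\ge p_a(2-2a\eta)-c(2+2a)>2p_{a-1}.
\]
Consider a private equilibrium with $G\ne0$. If a vertex $i$ belongs to $A(G)$, then $G(0)\le G(i)\le1$, and so $u(F-G)\ge1-2a\eta\ge1/2$. For small $c$ this contradicts $w_p(F-G)\le0$, because $p\ge p_0$. Thus $p\le p_\ell\le p_{a-1}$, and $U_\pri\le2p_{a-1}$. This proves the claim.

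\medskip
\noindent\underline{\emph{Part (a).}}
Take the complete graph on $n$ vertices and $\ell=0$. Then $a=1$, so $\Delta>0$. Replace any one payoff by $v^*$, keeping the states. At most one agent accepts at any favorable belief, and one accepts at the safe belief. Lemma~\ref{lem:nogain} gives $\Delta=0$.

\medskip
\noindent\underline{\emph{Part (b).}}
It is NP-hard to decide whether a graph has an independent set of size greater than a given $\ell$ \citep{karp}. Take two copies of the graph and join every vertex of one to every vertex of the other. The independence number is unchanged, and there are now two disjoint maximum independent sets. The construction, including $\eta$, takes polynomial time, so the claim completes the reduction. \qed

\medskip
\noindent\underline{\emph{Dependence on the noise.}}
Keep the original payoffs of part (a), and raise $\epsilon$ until $p_1(1-\eta)\le p_0$. This is possible because $p_1/p_0\to1$ as $\epsilon\to1$. In a public equilibrium with $p>p_0$, every nonzero piece is accepted by a vertex agent, so $u(G)\le(1-\eta)G(0)$. Every public equilibrium therefore pays at most $(p_0-c)^+F(0)$. Private messaging achieves this by Lemma~\ref{lem:secure}(a), so now $\Delta=0$.

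\subsection{Proof of Theorem~\ref{thm:general}}
\label{apx:general}

Put $\kappa:=n\epsilon/2$. The noise changes some vote with probability at most $\kappa$. Under quota $k$, it follows that $p_{k-1}\le\kappa$ and $p_k\ge1-\kappa$.

\medskip
\noindent\underline{\emph{Step 1: Convex sets.}}
Consider a public equilibrium with $G\ne0$ and $p>p_{m-1}$, and suppose that $\Lambda_{m,c/p}$ is convex. Each nonzero piece in Lemma~\ref{lem:eq}(b) has $|A(G_S)|\ge m$. Its normalization thus belongs to $\Lambda_{m,c/p}$, and by convexity so does that of $G$. Hence there is $G'\le G$ with $|A(G')|\ge m$ and $w_p(G-G')\le0$. Then $w_p(F-G')\le0$, and Lemma~\ref{lem:secure}(a) gives
\begin{equation}
\label{eq:convex}
U_\pri\ge w_p(G')-(p-p_m)^+\|u\|_\infty\ge w_p(G)-(p-p_m)^+\|u\|_\infty.
\end{equation}

Suppose that all the sets $\Lambda_{m,b}$ are convex. If $p>p_0$, use \eqref{eq:convex} with the $m$ for which $p_{m-1}<p\le p_m$. If $p=p_0$, apply Lemma~\ref{lem:secure}(a) to $G$ itself. In both cases $U_\pri\ge w_p(G)$. This proves (a)$\Rightarrow$(c).

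Suppose instead only that all the sets $\Lambda_{k,b}$ are convex. If $p>p_{k-1}$, use \eqref{eq:convex} with $m=k$. Otherwise the equilibrium pays at most $\kappa\|u\|_\infty$. Thus $\Delta\le\kappa\|u\|_\infty$.

\medskip
\noindent\underline{\emph{Step 2: A prior from a non-convex set.}}
Suppose that $\mu=a_1\mu_1+a_2\mu_2\notin\Lambda_{m,b}$ is a mixture of $\mu_1,\mu_2\in\Lambda_{m,b}$. Write $w:=u-b$. Choose $G_j\le a_j\mu_j$ with $|A(G_j)|\ge m$ and $w(G_j)\ge a_jw(\mu_j)$. Put $F:=G_1+G_2$ and
\[
M:=\max\{w(G):0\le G\le F,\ |A(G)|\ge m\}.
\]
The maximum is attained, as in Appendix~\ref{apx:values}. Since $F\le\mu$ and $\mu\notin\Lambda_{m,b}$,
\[
0\le M<w(\mu)\le w(F).
\]
Each $G_j$ is feasible for this maximum, so $w(G_1)\ge w(F)-M>0$, and likewise $w(G_2)>0$. Rescale $G_1$, $G_2$, $F$, and $M$ so that $F$ is a prior.

\medskip
\noindent\underline{\emph{Step 3: (c) implies (b).}}
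Use this prior under unanimity, with $c=bp_m$. Lemma~\ref{lem:secure}(b) gives $U_\pub\ge p_mw(F)$. Consider a private equilibrium with $G\ne0$. If $p\le p_{m-1}$, it pays at most $p_{m-1}\|u\|_\infty$. Otherwise $|A(G)|\ge m$, so $w(G)\le M$ and $w_{p_m}(F-G)>0$. Since $w_p(F-G)\le0$, we must have $p<p_m$. The payoff is then at most $w_{p_m}(G)\le p_mM$. Under unanimity, $p_{m-1}/p_m=\epsilon/(2-\epsilon)$, so $U_\pri<U_\pub$ for all small $\epsilon$. The implication (b)$\Rightarrow$(a) is immediate.

\medskip
\noindent\underline{\emph{Step 4: A gain in the limit.}}
Under quota $k$, suppose that $\Lambda_{k,b}$ is non-convex. Use Step 2 with $m=k$, and fix $c=b$. For small $\epsilon$, both $w_{p_k}(G_j)$ are positive. Hence $U_\pub\ge w_{p_k}(F)$, which converges to $w(F)$. A private equilibrium with $G\ne0$ either has $p\le p_{k-1}$ and pays at most $\kappa\|u\|_\infty$, or has $|A(G)|\ge k$ and pays $w_p(G)\le w(G)\le M$. Therefore
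\[
\liminf_{\epsilon\to0}\,(U_\pub-U_\pri)\ge w(F)-M>0.
\]
This completes the proof. \qed

\end{document}
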